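\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\sm}{\setminus}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\makeatletter
\@addtoreset{claim}{theorem}
\makeatother

\title{On nearly finitary matroids and Halin's ray theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is called \emph{nearly finitary} if every set without a finite circuit can be made independent by deleting finitely many elements, and \emph{$k$-nearly finitary} if $k$ deletions always suffice.
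Aigner-Horev, Carmesin and Fr\"ohlich asked whether every nearly finitary matroid is $k$-nearly finitary for some $k$, which would be a matroid version of Halin's theorem on disjoint rays.
We construct a countable counterexample.
We also prove that the answer is positive for tame matroids, that is, for matroids in which every circuit has finite intersection with every cocircuit.
\end{abstract}

\maketitle

\section{Introduction}

A matroid $M$ is called \emph{nearly finitary} if every set that contains no finite circuit of $M$ becomes independent after the deletion of finitely many elements.
If at most $k$ deletions are ever needed, then $M$ is \emph{$k$-nearly finitary}.
Matroids may be infinite here, in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW}, and the $0$-nearly finitary matroids are just the finitary ones.
Nearly finitary matroids were introduced by Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF}, who extended the matroid union theorem to this class.

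Natural examples come from graphs.
The edge sets of the finite cycles and of the double rays of a connected locally finite graph $G$ are the circuits of its \emph{algebraic cycle matroid}.
This matroid is nearly finitary if and only if $G$ has no infinite family of disjoint rays~\cite{ACF}.
In that case it is $k$-nearly finitary for some $k$, because of the following classical result:

\begin{theorem}[Halin~\cite{Halin}]\label{thm:halin}
If a graph contains $n$ disjoint rays for every $n\in\N$, then it contains infinitely many disjoint rays.
\end{theorem}

This prompted the question whether Halin's theorem is an instance of a fact about all matroids:

\begin{problem}[Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF}]\label{prob:main}
Is every nearly finitary matroid $k$-nearly finitary for some $k$?
\end{problem}

Problem~\ref{prob:main} is the subject of the thesis of Tam~\cite{Tam}.
He found a counterexample among independence systems that are not matroids, and he studied the \emph{spectrum} of a matroid, the set of the numbers of deletions needed for the maximal sets without finite circuits.
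In particular, he showed that nearly finitary matroids can have arbitrarily large finite spectra.
We are not aware of an earlier solution of the problem itself.

The answer depends on how circuits and cocircuits meet.
Following Bowler and Carmesin~\cite{BCwild}, call a matroid \emph{tame} if the intersection of a circuit and a cocircuit is always finite, and \emph{wild} otherwise.
Our main result is the following:

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
There is a countable nearly finitary matroid that is not $k$-nearly finitary for any $k$.
However, every tame nearly finitary matroid is $k$-nearly finitary for some $k$.
\end{restatable}

Both parts are theorems of ZFC, and the second holds for matroids of any cardinality.
Our construction also shows that every non-empty set of non-negative integers is a spectrum, and that a matroid can have arbitrarily many but not infinitely many disjoint infinite circuits.
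The latter contrasts with the theorem of Bowler, Carmesin and Pott~\cite{BCP} that a graph with arbitrarily many edge-disjoint double rays has infinitely many.

Tam~\cite{Tam} also considered Problem~\ref{prob:main} for thin sums matroids.
Theorem~\ref{thm:main} covers the tame ones, but wild thin sums matroids exist~\cite{BCwild}, so we leave the following open:

\begin{problem}
Is every nearly finitary thin sums matroid $k$-nearly finitary for some $k$?
\end{problem}

The idea behind the counterexample is due to Gut, Krill and Reich~\cite{GKR}, who showed that the analogue of Theorem~\ref{thm:halin} fails for many oriented double rays.
They arrange copies of the double ray in layers, with $n$ disjoint copies in the $n$th layer.
The layers are then glued so that any two of them conflict and no copy can be pieced together from different layers.
Our $n$th layer is a set that needs $n$ deletions.
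Any two layers together contain infinitely many finite circuits, and no infinite circuit changes layers infinitely often.
To realise this in a matroid, we decide independence separately on each class of sets that differ only finitely.
This device occurs in the work of Bowler and Geschke~\cite{BG} on uniform matroids and of Bowler and Carmesin~\cite{BCtrees} on trees of matroids.

Section~\ref{sec:prelim} collects the facts about matroids that we need.
In Section~\ref{sec:negative} we give the construction (Subsection~\ref{sub:construction}) and apply it to spectra (Subsection~\ref{sub:spectra}) and to disjoint circuits (Subsection~\ref{sub:disjoint}).
In Section~\ref{sec:positive} we first treat cofinitary matroids and then reduce the tame case to them.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{BDKPW} for infinite matroids and to~\cite{BW} for their connectivity.
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and we do not distinguish between infinite values of nullities.

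\subsection{Matroids}

A set $\I$ of subsets of $E$ is the set of independent sets of a \emph{matroid} on $E$ if the following hold:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\emptyset\in\I$.
\item\label{I2} Every subset of a member of $\I$ lies in $\I$.
\item\label{I3} If $I\in\I$ is not maximal in $\I$ and $B$ is maximal in $\I$, then $I+e\in\I$ for some $e\in B\sm I$.
\item\label{IM} If $I\in\I$ and $I\subseteq X\subseteq E$, then $\{J\in\I: I\subseteq J\subseteq X\}$ has a maximal element.
\end{enumerate}
A matroid is \emph{finitary} if all its circuits are finite, and \emph{cofinitary} if all its cocircuits are finite.
Given a matroid $M$ on $E$ and $A\subseteq E$, we write $M|A$ for the restriction to $A$ and $M.A:=M/(E\sm A)$ for the contraction onto $A$.
A set $P\subseteq E$ is a \emph{separator} if no circuit meets both $P$ and $E\sm P$.
The minimal non-empty separators are the \emph{components} of $M$, and they partition $E$.

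We use the following standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:orth} A circuit and a cocircuit never share exactly one element.
A set $Z$ fails to span an element $e$ if and only if some cocircuit contains $e$ and avoids $Z$.
In particular, for each element $a$ of an independent set $I$ there is a cocircuit that meets $I$ exactly in $a$.
\item\label{M:circ} If $O\not\subseteq C$ is a circuit of $M$, then $O\sm C$ is dependent in $M/C$.
If $I$ is a base of $M|C$, then every circuit of $M/C$ has the form $O\sm I$ for a circuit $O$ of $M$ with $O\cap C\subseteq I$.
\item\label{M:cocirc} The cocircuits of $M/C$ are the cocircuits of $M$ that avoid $C$.
Every cocircuit of $M|U$ is the intersection of $U$ with a cocircuit of $M$.
\item\label{M:bases} If $B$ and $B'$ are bases and $B\sm B'$ is finite, then $|B\sm B'|=|B'\sm B|$.
\item\label{M:sep} If $P$ is a separator, then $M|P=M.P$, and no cocircuit meets both $P$ and $E\sm P$.
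\item\label{M:bean} If $M$ is both finitary and cofinitary, then its components are finite (Las Vergnas, Bean; see~\cite{Bean,BDKPW}).
\end{enumerate}
By \ref{M:circ} and \ref{M:cocirc}, minors of tame matroids are tame, and minors of cofinitary matroids are cofinitary.

\subsection{Nullity and defect}

The \emph{nullity} of $Z\subseteq E$ is $\nu(Z)=\nu_M(Z):=|Z\sm B|\in\N_0\cup\{\infty\}$, where $B$ is a base of $M|Z$.
By \ref{M:bases}, it does not depend on $B$.
Extending a base of $M|C$ to one of $M|Z$ shows that
\begin{equation}\label{eq:nullity}
\nu_M(Z)=\nu_M(C)+\nu_{M/C}(Z\sm C)\qquad\text{for } C\subseteq Z.
\end{equation}
So nullity is monotone, and $\nu(Z)=\nu(C)+|Z\sm C|$ if $C$ spans $Z$.
If $\nu(Z)$ is finite, then the union of all circuits in $Z$ has the same nullity as $Z$.
Moreover, it is a union of finitely many circuits, namely of the fundamental circuits with respect to a base of $M|Z$.

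We call a set \emph{finitely independent} if it contains no finite circuit.
These sets are the independent sets of a finitary matroid $M^\fin$, the \emph{finitarisation} of $M$.
Thus $M$ is nearly finitary if and only if all finitely independent sets have finite nullity.
Equivalently, as in~\cite{ACF}, every base of $M^\fin$ contains a base of $M$ that omits only finitely many of its elements.
The \emph{spectrum} of $M$ is the set of the nullities in $M$ of the bases of $M^\fin$, and we call its supremum the \emph{defect} $\delta(M)$.
So $M$ is $k$-nearly finitary if and only if $\delta(M)\le k$.

\begin{lemma}\label{lem:minor}
Every minor of a nearly finitary matroid is nearly finitary.
\end{lemma}

\begin{proof}
Every minor $M'$ of $M$ is a restriction of $M/C$ for some independent set $C$.
If $Z$ is finitely independent in $M'$, then $Z\cup C$ is finitely independent in $M$ by \ref{M:circ}, and $\nu_{M'}(Z)=\nu_M(Z\cup C)$ by~\eqref{eq:nullity}.
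\end{proof}

\section{Negative results}\label{sec:negative}

We describe a family of matroids in Theorem~\ref{thm:construction} and then choose its parameters in two ways.
The first choice (Theorem~\ref{thm:spectra}) answers Problem~\ref{prob:main}, and the second (Theorem~\ref{thm:disjoint}) concerns disjoint infinite circuits.

\subsection{Matroids with prescribed layers}\label{sub:construction}

Let $E$ be the disjoint union of finite non-empty sets $E_1,E_2,\dots$, which we call \emph{blocks}.
For $i\in\N_0$ and $I\subseteq E$, put
\[
E_{\le i}:=E_1\cup\dots\cup E_i\qquad\text{and}\qquad s_i(I):=i-|I\cap E_{\le i}|.
\]
We call $I$ \emph{sparse} if $s_i(I)\ge0$ for all $i$.
A sparse set $I$ is \emph{tight} if $s_i(I)=0$ for infinitely many $i$.
Clearly no proper superset of a tight set is sparse.
If $I$ is sparse but not tight, let $t(I)$ be the largest $i\in\N_0$ with $s_i(I)=0$.
Then
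\begin{equation}\label{eq:add}
I+e\text{ is sparse for every } e\in E\sm(I\cup E_{\le t(I)}).
\end{equation}
Such an element $e$ exists, since $I$ avoids $E_{t(I)+1}$.
Hence the tight sets are precisely the maximal sparse sets.

A \emph{transversal} is a set with exactly one element in each block.
We say that a set $I$ \emph{follows} a transversal $R$ if the symmetric difference of $I$ and $R$ is finite.
For every transversal $R$ we have
\[
s_i(I)=|(R\sm I)\cap E_{\le i}|-|(I\sm R)\cap E_{\le i}|.
\]
So if $I$ follows $R$, then $s_i(I)$ is eventually constant, and we denote its eventual value by $s(I)$.
The same identity shows:
\begin{equation}\label{eq:follow}
\text{if $I$ is sparse and $R\sm I$ is finite, then $I$ follows $R$.}
\end{equation}

Now let $\R$ be a set of transversals, any two of which differ in infinitely many blocks, and let $w\colon\R\to\N$ be any function.
Every set follows at most one member of $\R$.
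Let $\I$ consist of all sparse sets $I$ such that either $I$ follows no member of $\R$, or $I$ follows some $R\in\R$ and $s(I)\ge w(R)$.

\begin{theorem}\label{thm:construction}
The members of $\I$ are the independent sets of a matroid $M(\R,w)$ with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item\label{c:fin} The bases of its finitarisation are the tight sets.
\item\label{c:null} A tight set has nullity $w(R)$ if it follows $R\in\R$, and nullity $0$ if it follows no member of $\R$.
\item\label{c:circ} Its infinite circuits are the sparse sets $C$ that follow some $R\in\R$ and satisfy $s(C)=w(R)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A finite set follows no transversal, so it lies in $\I$ if and only if it is sparse.
This gives \ref{I1}.
For \ref{I2}, let $J\subseteq I\in\I$.
Then $J$ is sparse.
If $J$ follows $R\in\R$, then so does $I$ by~\eqref{eq:follow}, and $s(J)\ge s(I)\ge w(R)$.
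Thus $J\in\I$.

\begin{claim}\label{clm:bases}
The maximal members of $\I$ are
\begin{enumerate}[label=(\alph*)]
\item\label{type:a} the tight sets that follow no member of $\R$, and
\item\label{type:b} the sparse sets $B$ that follow some $R\in\R$ and satisfy $s(B)=w(R)$.
\end{enumerate}
Any other $I\in\I$ is not tight, and $I+e\in\I$ for every $e\in E\sm(I\cup E_{\le t(I)})$.
\end{claim}

\begin{proof}
The sets in \ref{type:a} and \ref{type:b} lie in $\I$, and adding any element to one of them leads out of $\I$.
By \ref{I2} they are maximal.

Let $I\in\I$ be of neither type.
If $I$ follows no member of $\R$, then $I$ is not tight, and no set $I+e$ follows a member of $\R$.
If $I$ follows $R\in\R$, then $s(I)>w(R)$.
So $I$ is not tight, and $s(I+e)\ge w(R)$ for every $e$.
In both cases~\eqref{eq:add} gives the last assertion, which also shows that $I$ is not maximal.
\end{proof}

\begin{claim}
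The set $\I$ satisfies \ref{I3}.
\end{claim}

\begin{proof}
Let $I\in\I$ be non-maximal, let $B\in\I$ be maximal, and put $t:=t(I)$.
By Claim~\ref{clm:bases} it suffices to find an element of $B$ outside $I\cup E_{\le t}$.
Suppose that there is none.
Since $|B\cap E_{\le t}|\le t=|I\cap E_{\le t}|$, we obtain
\[
s_i(B)\ge s_i(I)\ge1\qquad\text{for all } i>t.
\]
So $B$ is not tight.
It is therefore of type~\ref{type:b}, and follows some $R\in\R$.
As $B\sm I$ is finite, so is $R\sm I$, and hence $I$ follows $R$ by~\eqref{eq:follow}.
Now $w(R)\le s(I)\le s(B)=w(R)$.
Thus $I$ is of type~\ref{type:b} too, contradicting that it is not maximal.
\end{proof}

\begin{claim}
The set $\I$ satisfies \ref{IM}.
\end{claim}

\begin{proof}
Let $I\in\I$ and $I\subseteq X\subseteq E$.
By Zorn's lemma there is a maximal sparse set $F$ with $I\subseteq F\subseteq X$.
If $F\in\I$, we are done.
Otherwise $F$ follows some $R\in\R$, and $d:=w(R)-s(F)$ is positive.
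We have $|F\sm I|\ge d$, as otherwise $I$ would follow $R$ with $s(I)=s(F)+|F\sm I|<w(R)$.
Deleting $d$ elements of $F\sm I$ from $F$ gives a set of type~\ref{type:b} between $I$ and $X$.
This set is maximal even in $\I$.
\end{proof}

So $M(\R,w)$ is a matroid.
A set is sparse if and only if all its finite subsets are, so the finitely independent sets are exactly the sparse sets.
This proves~\ref{c:fin}.
A tight set $F$ that follows no member of $\R$ is independent.
If $F$ follows $R\in\R$, then $s(F)=0$, and deleting any $w(R)$ elements from $F$ leaves a base.
This proves~\ref{c:null}.
Finally, an infinite circuit $C$ is sparse and dependent, so it follows some $R\in\R$ with $s(C)<w(R)$.
Such a set is minimally dependent if and only if $s(C)=w(R)-1$, which proves~\ref{c:circ}.
\end{proof}

\subsection{Spectra}\label{sub:spectra}

As the function $w$ is arbitrary, we can prescribe the spectrum.

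\begin{theorem}\label{thm:spectra}
Every non-empty set $\Sigma\subseteq\N_0$ is the spectrum of a countable matroid.
\end{theorem}

\begin{proof}
Assume first that $0\in\Sigma$.
Let $E_i:=\{i\}\times\{0,1\}$, and for $n\in\N$ consider the transversal
\[
R_n:=\{(i,1): n\text{ divides } i\}\cup\{(i,0): n\text{ does not divide } i\}.
\]
Any two of these differ in infinitely many blocks.
Put $\R:=\{R_n: n\in\Sigma\sm\{0\}\}$ and $w(R_n):=n$.
Every transversal is tight, and the transversal $\N\times\{0\}$ follows no member of $\R$.
Hence $M(\R,w)$ has spectrum $\Sigma$ by Theorem~\ref{thm:construction}~\ref{c:fin} and~\ref{c:null}.

In general, let $m:=\min\Sigma$, and take a countable matroid with spectrum $\{n-m: n\in\Sigma\}$.
Its direct sum with $m$ countably infinite circuits has spectrum $\Sigma$.
\end{proof}

\subsection{Disjoint infinite circuits}\label{sub:disjoint}

Our second application uses the pattern of identifications from~\cite{GKR}: members of the same layer stay disjoint, and members of different layers are made to meet.

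\begin{theorem}\label{thm:disjoint}
There is a countable matroid that has $n$ disjoint infinite circuits for every $n\in\N$, but not infinitely many.
\end{theorem}

\begin{proof}
Let $J:=\{(m,n)\in\N^2: m\le n\}$, and call $n$ the \emph{layer} of $(m,n)$.
Choose a sequence $p_2,p_3,\dots$ of pairs of elements of $J$ such that the two elements of $p_i$ lie in different layers, both at most $i$, and such that every pair of elements from different layers occurs infinitely often.
Let $E_i$ consist of one element $e_i(m,n)$ for each $(m,n)\in J$ with $n\le i$, except that for $i\ge2$ the two elements indexed by $p_i$ are identified.

For $(m,n)\in J$, let $R(m,n)$ be a transversal that contains $e_i(m,n)$ for all $i\ge n$, and give it weight $w(R(m,n)):=n$.
Any two of these transversals differ in infinitely many blocks, so they define a matroid $M(\R,w)$.

By Theorem~\ref{thm:construction}~\ref{c:circ}, each set $R(m,n)\sm E_{\le n-1}$ is an infinite circuit.
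For fixed $n$, these $n$ circuits are disjoint.
On the other hand, every infinite circuit follows some $R(m,n)$, and transversals from different layers have infinite intersection.
So the members of any family of disjoint infinite circuits follow distinct transversals of a single layer.
Such a family is finite.
\end{proof}

\section{Positive results}\label{sec:positive}

The aim of this section is Theorem~\ref{thm:tame}, which bounds the defect of a tame nearly finitary matroid.
We prove it for cofinitary matroids first.
We then show that a tame counterexample would have a cofinitary minor that is still a counterexample.

\subsection{Cofinitary matroids}\label{sub:cofinitary}

We need the matroid intersection theorem:

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
If two matroids on a finite set $T$ have rank functions $r_1$ and $r_2$, then the maximum size of a common independent set is the minimum of $r_1(P)+r_2(T\sm P)$ over all $P\subseteq T$.
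\end{theorem}

Let $M$ be a matroid on $E$, and write $r$ for the rank of a finite matroid.
For finite $A\subseteq E$ put
\[
\lambda(A):=r(M|A)-r(M.A)=r(M|A)+r(M^*|A)-|A|.
\]
This function is submodular, and $0\le\lambda(A)\le|A|$.
We call a set $D\subseteq E$ \emph{linked} if $\lambda(A)\ge|A\cap D|$ for every finite $A\subseteq E$.
The next lemma is a version of Tutte's linking theorem~\cite{Tutte} in which one of the two sets to be linked lies at infinity.
Its proof adapts the usual derivation of that theorem from Theorem~\ref{thm:edmonds}.

\begin{lemma}\label{lem:linked}
Let $M$ be cofinitary.
A set $D\subseteq E$ is linked if and only if there is a set $B\subseteq E\sm D$ such that $B$ spans $D$ and $B\cup D$ is finitely independent.
\end{lemma}

\begin{proof}
Suppose first that $B$ exists, and let $A$ be finite.
Extend the independent set $(B\cup D)\cap A$ to a base $I$ of $M|A$.
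Then $I$ spans $M.A$.
As $B\cap A$ spans $D\cap A$ in $M.A$, even $I\sm D$ spans $M.A$.
Hence $r(M.A)\le r(M|A)-|A\cap D|$, as required.

Conversely, let $D$ be linked.

\begin{claim}\label{clm:finite}
For every finite $A\subseteq E$ there is a base $B_A$ of $M.A$ that avoids $D$ and for which $B_A\cup(A\cap D)$ is independent in $M$.
\end{claim}

\begin{proof}
The set $D':=A\cap D$ is independent, because $r(M|D')\ge\lambda(D')\ge|D'|$.
Let $r_1$ and $r_2$ be the rank functions of the matroids $(M|A)/D'$ and $(M.A)|T$ on $T:=A\sm D$.
For $P\subseteq T$ we have
\begin{align*}
r_1(P)+r_2(T\sm P)&=r(M|(P\cup D'))-|D'|+r(M.A)-r(M.(P\cup D'))\\
&=r(M.A)+\lambda(P\cup D')-|D'|\ \ge\ r(M.A).
\end{align*}
By Theorem~\ref{thm:edmonds} there is a common independent set of size $r(M.A)$, which we take as $B_A$.
\end{proof}

We look for a set $B\subseteq E\sm D$ such that $O\not\subseteq B\cup D$ for every finite circuit $O$, and $B\cap K\ne\emptyset$ for every cocircuit $K$.
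Since $M$ is cofinitary, each of these conditions involves only finitely many elements.
Any finitely many of them are satisfied by $B_A$, where $A$ is the union of the circuits and cocircuits concerned; here we use that the cocircuits of $M$ inside $A$ are cocircuits of $M.A$.
By compactness, some $B$ satisfies all the conditions.
Then $B\cup D$ is finitely independent, and $B$ spans $M$ by \ref{M:orth}.
\end{proof}

\begin{theorem}\label{thm:cofinitary}
Every cofinitary nearly finitary matroid has finite defect.
\end{theorem}

\begin{proof}
Let $M$ be cofinitary with $\delta(M)=\infty$.
We find a finitely independent set of infinite nullity.
For finite $D\subseteq E$ put
\[
\kappa(D):=\min\{\lambda(A): D\subseteq A\subseteq E,\ A\text{ finite}\}.
\]
Then $\kappa$ is monotone, and $0\le\kappa(D)\le|D|$.
It is also submodular: if $A$ and $A'$ attain the minima for $D$ and $D'$, then
\[
\kappa(D)+\kappa(D')\ge\lambda(A\cup A')+\lambda(A\cap A')\ge\kappa(D\cup D')+\kappa(D\cap D').
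\]
So on every finite subset of $E$, the function $\kappa$ is the rank function of a matroid.
Its independent sets are the linked sets.
Indeed, a finite linked set $D$ clearly has $\kappa(D)=|D|$.
Conversely, if $\kappa(D)=|D|$, then $\lambda(A)\ge\kappa(A\cap D)=|A\cap D|$ for all finite $A$.

If $Z$ is finitely independent and $B$ is a base of $M|Z$, then every subset of $Z\sm B$ is linked by Lemma~\ref{lem:linked}.
As $\delta(M)=\infty$, there are thus arbitrarily large finite linked sets.
By the augmentation property of finite matroids, we find a strictly increasing sequence of finite linked sets.
Its union $D$ is infinite and linked.
Let $B$ be as in Lemma~\ref{lem:linked} for this $D$.
Then $B\cup D$ is finitely independent, and it has infinite nullity by~\eqref{eq:nullity}.
\end{proof}

\subsection{Anchors and ears}\label{sub:ears}

Throughout this subsection, $M$ is a tame nearly finitary matroid on $E$ with $\delta(M)=\infty$.
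We begin with a set that plays the role of a maximal family of disjoint rays.

\begin{lemma}\label{lem:anchor}
There is a finitely independent set $X$, which is a union of finitely many circuits, such that every circuit of $M/X$ has the form $O\sm X$ for a finite circuit $O$ of $M$.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$.
As long as $X$ has a finitely independent superset of larger nullity, replace $X$ by the union of the circuits in such a superset.
The new set contains the old one, has larger nullity, and is a union of finitely many circuits.
This process terminates, since otherwise the union of all the sets obtained would be finitely independent and of infinite nullity.

Let $X$ be the final set, and let $Q$ be a circuit of $M/X$.
By~\eqref{eq:nullity} we have $\nu(X\cup Q)>\nu(X)$, so $X\cup Q$ contains a finite circuit $O$ of $M$.
As $O\not\subseteq X$, the set $O\sm X\subseteq Q$ is dependent in $M/X$ by \ref{M:circ}.
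Hence $O\sm X=Q$.
\end{proof}

We fix such a set $X$ and call it the \emph{anchor}.
For each $n\in\N$ we also fix a finitely independent set $Z_n$ with $\nu(Z_n)\ge n$ that is a union of finitely many circuits.
Put
\[
U_n:=X\cup Z_1\cup\dots\cup Z_n\qquad\text{and}\qquad M_n:=M|U_n.
\]
Since $M$ is tame and $U_n$ is a union of finitely many circuits, $M_n$ is cofinitary by \ref{M:cocirc}.
So $M_n/X$ is cofinitary, and it is finitary by Lemma~\ref{lem:anchor}.
By \ref{M:bean} its components are finite.
We call them the \emph{ears of level $n$}.
Since $M_n/X$ is a restriction of $M_m/X$ for $m>n$, an ear of level $n$ that meets an ear of level $m$ is contained in it.

We say that a finite set $P\subseteq E\sm X$ is \emph{attached to} $X'\subseteq X$ if every circuit of $M/X$ inside $P$ is dependent in $M/X'$.
This remains true when $X'$ is enlarged within $X$.

\begin{lemma}\label{lem:attach}
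The following hold:
\begin{enumerate}[label=(\arabic*)]
\item\label{a:finite} Every finite set $P\subseteq E\sm X$ is attached to a finite subset of $X$.
\item\label{a:far} For every $n$ and every finite $A\subseteq X$, all but finitely many ears of level $n$ are attached to $X\sm A$.
\end{enumerate}
Moreover, if $X'\subseteq X\subseteq Y\subseteq E$ and $P$ is a finite separator of $(M|Y)/X$, then:
\begin{enumerate}[label=(\arabic*),start=3]
\item\label{a:trace} For every circuit $O$ of $(M|Y)/X'$ that meets $P$, the set $O\cap P$ contains a circuit of $M/X$.
\item\label{a:sep} If $P$ is attached to $X'$, then $P$ is a separator of $(M|Y)/X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{a:finite}, write each of the finitely many circuits of $M/X$ inside $P$ as $O\sm X$ with a finite circuit $O$ of $M$.
By \ref{M:circ}, $P$ is attached to the union of the sets $O\cap X$.

For \ref{a:far}, consider the cofinitary matroid $M':=M_n/(X\sm A)$ and a base $I$ of $M'|A$.
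For each $a\in I$ choose a cocircuit $K_a$ of $M'$ that meets $I$ exactly in $a$.
All but finitely many ears of level $n$ avoid all the sets $K_a$.
Let $P$ be such an ear, and let $Q\subseteq P$ be a circuit of $M_n/X=M'/A$.
By \ref{M:circ} there is a circuit $O$ of $M'$ with $Q\subseteq O\subseteq Q\cup I$.
If $O$ contained some $a\in I$, then $O\cap K_a=\{a\}$, contradicting \ref{M:orth}.
So $Q=O$ is dependent in $M/(X\sm A)$.

For \ref{a:trace}, note that $O\cap P$ is dependent in $(M|Y).P$ by \ref{M:circ}.
By \ref{M:sep}, this matroid equals $((M|Y)/X).P=(M/X)|P$.

For \ref{a:sep}, let $O$ be a circuit of $(M|Y)/X'$ that meets $P$.
By \ref{a:trace}, and since $P$ is attached to $X'$, the set $O\cap P$ is dependent in $M/X'$.
Hence $O\subseteq P$.
\end{proof}

Next we show that finitely many ears can be discarded, much as one passes from rays to their tails.

\begin{lemma}\label{lem:discard}
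If $P$ is a union of finitely many ears of level $n$, then $U_n\sm P$ contains a finitely independent set of nullity at least $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:attach}~\ref{a:finite}, $P$ is attached to a finite set $X'\subseteq X$.
Put $W:=Z_n\cup X'$, and extend $X'$ and $Z_n$ to bases $Z'$ and $Z''$ of $M^\fin|W$, respectively.
The set $W\sm Z''$ is finite, so $|W\sm Z'|=|W\sm Z''|$ by \ref{M:bases}.
Both $Z'$ and $Z''$ span $W$ in $M$.
Hence~\eqref{eq:nullity} gives $\nu(Z')=\nu(Z'')\ge n$.

It remains to show that no circuit $O\subseteq Z'$ of $M$ meets $P$, since then $Z'\sm P$ has the same nullity as $Z'$.
If $O$ met $P$, then $O\cap P$ would contain a circuit $Q$ of $M/X$ by Lemma~\ref{lem:attach}~\ref{a:trace}, applied with $Y=U_n$ and with nothing contracted.
As $Q$ is dependent in $M/X'$, the finite set $Q\cup X'\subseteq Z'$ would be dependent in $M$.
This contradicts that $Z'$ is finitely independent.
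\end{proof}

The last two lemmata of this subsection provide the reduction to Theorem~\ref{thm:cofinitary}.

\begin{lemma}\label{lem:countable}
The matroid $M$ has a countable minor of infinite defect.
\end{lemma}

\begin{proof}
For each $n$ choose a base $B_n$ of $M|Z_n$.
There is a countable set $S\subseteq\bigcup_nU_n$ such that for every $n$:
\begin{enumerate}[label=(\roman*)]
\item\label{s:base} $Z_n\sm B_n\subseteq S$;
\item\label{s:ear} every ear of level $n$ that meets $S$ is contained in $S$;
\item\label{s:far} for every finite $A\subseteq X\cap S$, every ear of level $n$ that is not attached to $X\sm A$ is contained in $S$;
\item\label{s:cocirc} for every finite independent set $I\subseteq S\cap U_n$ and every $a\in I$, some cocircuit of $M_n$ contained in $S$ meets $I$ exactly in $a$.
\end{enumerate}
Indeed, each instance of these requirements asks for only finitely many elements, by Lemma~\ref{lem:attach}~\ref{a:far} and because $M_n$ is cofinitary.
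So $S$ can be built in countably many steps.
Let $M':=(M|(S\cup X))/(X\sm S)$, which is a matroid on $S$.

\begin{claim}\label{clm:fi}
Every finite set $I\subseteq S$ that is independent in $M$ is independent in $M'$.
\end{claim}

\begin{proof}
Otherwise, by \ref{M:circ}, there is a circuit $O\subseteq I\cup(X\sm S)$ of $M$ that contains some $a\in I$.
Choose $n$ with $I\subseteq U_n$.
Then $O$ is a circuit of $M_n$, and the cocircuit from \ref{s:cocirc} meets it exactly in $a$.
This contradicts \ref{M:orth}.
\end{proof}

\begin{claim}\label{clm:span}
In $M'$, the set $B_n\cap S$ spans $Z_n\sm B_n$.
\end{claim}

\begin{proof}
Suppose that $d\in Z_n\sm B_n$ is not spanned by $(B_n\cap S)\cup(X\sm S)$ in $M$.
By \ref{M:orth}, some cocircuit $K$ of $M_n$ contains $d$ and avoids this set.
Then $A:=K\cap X$ is a finite subset of $S$, and $K$ is a cocircuit of $M_n/(X\sm A)$.

Let $P$ be an ear of level $n$ that is not contained in $S$.
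By \ref{s:far} and Lemma~\ref{lem:attach}~\ref{a:sep}, $P$ is a separator of $M_n/(X\sm A)$.
By \ref{s:base} and \ref{s:ear} we have $d\notin P$, so $K$ avoids $P$ by \ref{M:sep}.
It follows that $K\subseteq S$.
Hence $K$ avoids all of $B_n$, contradicting that $B_n$ spans $d$.
\end{proof}

By Claim~\ref{clm:fi}, the set $Z_n\cap S$ is finitely independent in $M'$.
By Claim~\ref{clm:span} and~\eqref{eq:nullity}, its nullity in $M'$ is at least $|Z_n\sm B_n|\ge n$.
Thus $\delta(M')=\infty$.
\end{proof}

\begin{lemma}\label{lem:restriction}
If $M$ is countable, then it has a cofinitary restriction of infinite defect.
\end{lemma}

\begin{proof}
Enumerate $E=\{e_1,e_2,\dots\}$ and put $L_n:=\{e_1,\dots,e_n\}$.
Call an ear of level $n$ \emph{selected} if it avoids $L_n$ and is attached to $X\sm L_n$.
By Lemma~\ref{lem:attach}~\ref{a:far}, all but finitely many ears of each level are selected.
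Let $Y$ be the union of $X$ and all selected ears.
Then $\delta(M|Y)=\infty$ by Lemma~\ref{lem:discard}, and it remains to show that $M|Y$ is cofinitary.

Call a selected ear \emph{final} if it meets no selected ear of a higher level.
The element $e_j$ lies in no selected ear of level $j$ or higher.
So among the selected ears containing a given element of $Y\sm X$ there is one of highest level.
This ear is final, since it is contained in every ear of a higher level that it meets.
Hence the final ears partition $Y\sm X$.

\begin{claim}\label{clm:final}
Every final ear is a separator of $(M|Y)/X$.
\end{claim}

\begin{proof}
Let $Q$ be a circuit of $(M|Y)/X$.
It is finite by Lemma~\ref{lem:anchor}, so among the final ears that it meets there is one, $P$ say, of highest level $m$.
Then $Q\subseteq U_m$.
Thus $Q$ is a circuit of $M_m/X$ that meets the component $P$, and so $Q\subseteq P$.
\end{proof}

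Let $K$ be a cocircuit of $M|Y$.
Since $M|Y$ is tame and $X$ is a union of finitely many circuits, the set $A:=K\cap X$ is finite.
Choose $j$ with $A\subseteq L_j$.
Every selected ear of level at least $j$ is attached to $X\sm A$.
By Lemma~\ref{lem:attach}~\ref{a:far}, so are all but finitely many ears of the lower levels.

By Claim~\ref{clm:final} and Lemma~\ref{lem:attach}~\ref{a:sep}, all but finitely many final ears are therefore separators of $(M|Y)/(X\sm A)$.
As $K$ is a cocircuit of this matroid, \ref{M:sep} shows that $K$ either lies inside one of these ears or avoids all of them.
In the second case $K$ is contained in the union of $A$ and finitely many ears.
In both cases $K$ is finite.
\end{proof}

\subsection{Tame matroids}

We now combine the two preceding subsections.

\begin{theorem}\label{thm:tame}
Every tame nearly finitary matroid has finite defect.
\end{theorem}

\begin{proof}
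Suppose that $M$ is tame and nearly finitary with $\delta(M)=\infty$.
By Lemma~\ref{lem:countable}, it has a countable minor $M'$ of infinite defect.
This minor is tame, and it is nearly finitary by Lemma~\ref{lem:minor}.
So Subsection~\ref{sub:ears} applies to $M'$ in place of $M$, and Lemma~\ref{lem:restriction} yields a cofinitary restriction of $M'$ of infinite defect.
This restriction is nearly finitary by Lemma~\ref{lem:minor}, which contradicts Theorem~\ref{thm:cofinitary}.
\end{proof}

\section{Conclusion}

The main theorem now follows from Sections~\ref{sec:negative} and~\ref{sec:positive}.

\MainTheorem*

\begin{proof}
By Theorem~\ref{thm:spectra} there is a countable matroid $M$ with spectrum $\N_0$.
Every base of $M^\fin$ has finite nullity in $M$, so $M$ is nearly finitary.
These nullities are unbounded, so $M$ is not $k$-nearly finitary for any $k$.
If, on the other hand, $M$ is any tame nearly finitary matroid, then $k:=\delta(M)$ is finite by Theorem~\ref{thm:tame}, and $M$ is $k$-nearly finitary.
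\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich, \emph{On the intersection of infinite matroids}, Discrete Math. \textbf{341} (2018), 1582--1596.

\bibitem{Bean}
D.~W.~T.~Bean, \emph{A connected finitary co-finitary matroid is finite}, Proceedings of the Seventh Southeastern Conference on Combinatorics, Graph Theory and Computing, 1976, 115--119.

\bibitem{BCwild}
N.~Bowler and J.~Carmesin, \emph{Matroids with an infinite circuit-cocircuit intersection}, J. Combin. Theory Ser. B \textbf{107} (2014), 78--91.

\bibitem{BCtrees}
N.~Bowler and J.~Carmesin, \emph{Infinite trees of matroids}, arXiv preprint, 2014.

\bibitem{BCP}
N.~Bowler, J.~Carmesin and J.~Pott, \emph{Edge-disjoint double rays in infinite graphs: a Halin type result}, J. Combin. Theory Ser. B \textbf{111} (2015), 1--16.

\bibitem{BG}
N.~Bowler and S.~Geschke, \emph{Self-dual uniform matroids on infinite sets}, Proc. Amer. Math. Soc. \textbf{144} (2016), 459--471.

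\bibitem{BDKPW}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, \emph{Axioms for infinite matroids}, Adv. Math. \textbf{239} (2013), 18--46.

\bibitem{BW}
H.~Bruhn and P.~Wollan, \emph{Finite connectivity in infinite matroids}, European J. Combin. \textbf{33} (2012), 1900--1912.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

\bibitem{GKR}
F.~Gut, T.~Krill and F.~Reich, \emph{On the ubiquity of oriented double rays}, arXiv preprint, 2023.

\bibitem{Halin}
R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{Tam}
P.~Tam, \emph{Nearly finitary matroids}, PhD thesis, University of California, Davis, 2018.

\bibitem{Tutte}
W.~T.~Tutte, \emph{Menger's theorem for matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 49--53.

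\end{thebibliography}

\end{document}
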